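\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Billiard triangles and rigidity of spheres]
      {Billiard triangles and rigidity of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Many non-circular plane billiards have a closed curve of $3$-periodic points in the phase space. We show that this flexibility disappears in $\R^d$, $d\ge3$: if the $3$-periodic points fill a closed hypersurface of the phase space, then the table is a ball. Consequently, a convex billiard which is topologically conjugate to the billiard in a ball is itself a ball. This settles the case of the ball in the conjugacy problem for billiards in every dimension $d\ge 3$. The proof is local. Outside a set of dimension at most $2d-4$, all vertices of billiard triangles are umbilic points, and this bound is sharp.
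\end{abstract}

\maketitle

\section{\bf Introduction and main result}

Let $S$ be an embedded hypersurface of class $C^3$ in $\R^d$. An ordered triple of non-collinear points of $S$ will be called a \emph{billiard triangle} if at each vertex the interior bisector is normal to $S$. We write $\PP\subset S\times S\times S$ for the set of billiard triangles. If $S$ bounds a convex body, then $\PP$ is identified with the set of $3$-periodic points of the billiard map $\mathcal B$, whose phase space has dimension $2d-2$. For a round sphere these points form a closed hypersurface: it consists of the chords making the angle $\pi/3$ with the sphere.

In the plane this property is far from characterizing the circle. Ellipses have it by Poncelet's theorem, and N.~Innami \cite{In} constructed other convex curves all of whose points are vertices of billiard triangles. Yu.~Baryshnikov and V.~Zharnitsky \cite{BZ} described such curves as closed horizontal curves of a non-integrable distribution and showed that they form an infinite-dimensional family.

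We prove that these examples have no analogue in higher dimensions. Convexity is not needed for this.

\begin{theorem}\label{main}
Let $S\subset\R^d$, $d\ge3$, be connected. If $\PP$ contains a non-empty compact topological manifold without boundary of dimension $2d-3$, then $S$ is a round sphere.
\end{theorem}

A question attributed to V.~Guillemin asks whether convex tables with topologically conjugate billiard maps must be similar; see \cite{So}. If one of the tables is a disc, the answer is positive by a theorem of M.~Bialy \cite{B1}. That proof rests on the absence of conjugate points, whereas for $d\ge3$ conjugate points occur already in the ball (cf.\ \cite{B2}). To our knowledge the case of the ball has been open for $d\geq3$. Theorem \ref{main} settles it.

\begin{theorem}\label{conj}
Let $S$ bound a compact convex body in $\R^d$, $d\ge3$. If its billiard map is conjugate by a homeomorphism to the billiard map of a ball, then $S$ is a round sphere.
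\end{theorem}

Both results come from a local statement. Call a billiard triangle \emph{spherical} if each of its vertices is an umbilic point of $S$ whose center of curvature is the incenter of the triangle. Call a subset of $\PP$ \emph{thin} if it is covered by countably many $C^1$ submanifolds of dimension at most $2d-4$.

\begin{theorem}\label{local}
For every $S\subset\R^d$, $d\ge3$, the set of non-spherical billiard triangles is thin.
\end{theorem}

\begin{corollary}\label{cor}
Let $S\subset\R^d$, $d\ge3$, be connected and not contained in a round sphere. Then:

1. For some $x\in S$ and some tangent line $L$ at $x$, no billiard triangle with vertex $x$ lies in a plane containing $L$.

2. If $S$ is real-analytic, then $\PP$ has Hausdorff dimension at most $2d-4$.
\end{corollary}

The number $2d-4$ is optimal for all $d\ge3$. Indeed, the cylinder $\mathbf S^{d-2}\times\R$ has no umbilic points, and the equilateral triangles inscribed in the great circles of its cross-sections form a family of dimension $2d-4$. Compactness cannot be dropped from Theorem \ref{main}, since one can deform a sphere away from three small caps and keep a $(2d-3)$-dimensional family of triangles. Our method is specific to period three, and we make no claim about longer periods.

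Earlier results on billiard triangles say that they are rare. M.~Rychlik \cite{Ry} proved that in the plane they have measure zero, and shorter proofs were given in \cite{St}, \cite{Wo}. Ya.~Vorobets \cite{Vo} extended this to all dimensions; see \cite{Fi} for projective billiards. In the plane their Hausdorff dimension is at most one \cite{MZ}. Rigidity is known for some other invariant hypersurfaces of $\mathcal B$. Those formed by the tangent lines to a convex caustic occur, for $d\ge3$, only in ellipsoids \cite{Be}, \cite{Gr}, and those formed by chords of constant angle are studied in \cite{B3}. The general question of describing invariant hypersurfaces is Problem 4 of Bialy in \cite{Open}. Theorem \ref{main} answers it for closed hypersurfaces of $3$-periodic points.

We start, as in the proofs of Rychlik's theorem, from the fact that degeneracy of a triangular orbit ties the curvature of $S$ to the shape of the triangle, and we differentiate this relation (see especially \cite{Wo}, \cite{Vo}). In codimension one the second fundamental form is determined only up to a form of rank one, and the main task is to identify this form. For $d>3$ one differentiation does it. For $d=3$ there is a second formal solution, which is ruled out only after two further differentiations.

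Section 2 contains the second variation formula and the other preliminaries. The rank one form is studied in Section 3, and the theorems are proved in Section 4.

\section{\bf Preliminaries}

Throughout, $m=d-1\ge2$. Thus thin sets are those covered by countably many submanifolds of dimension at most $2m-2$. The symbols $i,j,k$ stand for a cyclic permutation of $1,2,3$.

\subsection{Geometry of a billiard triangle}
Let $\Delta=(x_1,x_2,x_3)\in\PP$. Denote by $\alpha_i$ the angle at $x_i$, by $\ell_i$ the length of the opposite side, by $s$ the semiperimeter and by $r$ the inradius. Put
$$
\sigma_i=\cos\frac{\alpha_i}2,\quad \gamma_i=\sin\frac{\alpha_i}2,\quad t_i=\tan\frac{\alpha_i}2,
$$
$$
A=t_1+t_2+t_3,\quad P=t_1t_2t_3,\quad \kappa=A/P .
$$
We shall use the elementary formulas
\begin{equation}\label{elem}
t_i=\frac r{s-\ell_i},\quad \sigma_i^2=\frac{s(s-\ell_i)}{\ell_j\ell_k},\quad
r^2s=\prod_i(s-\ell_i),\quad \sum_i t_jt_k=1 .
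\end{equation}
They imply $P=r/s$ and
\begin{equation}\label{elem2}
\sigma_i^{-2}=1+t_i^2=(t_i+t_j)(t_i+t_k)=t_jt_k+t_iA .
\end{equation}

Let $n_i$ be the unit vector along the interior bisector at $x_i$, and let $\II_i$ be the second fundamental form of $S$ at $x_i$ with respect to $n_i$. The unit vector of the side $\overrightarrow{x_ix_j}$ equals $\gamma_ie_i+\sigma_in_i$, where $e_i$ is a unit tangent vector. If $E$ is the orthogonal complement to the plane of $\Delta$, then $T_{x_i}S=\R e_i\oplus E$. We write a vector of $T_{x_i}S$ as
$$
U=\xi e_i+y,\qquad y\in E,\qquad\text{and put}\quad \eta=\sigma_i\xi .
$$
The coordinates $(\eta,y)$ identify all three tangent spaces with $\R\oplus E$.

Define quadratic forms on $T_{x_i}S$ by
\begin{equation}\label{R}
D_i(U)=a_i\xi^2+b_i|y|^2,\qquad R_i=D_i-s\,\II_i ,
\end{equation}
where
$$
a_i=\sigma_i^3,\qquad b_i=\frac{s\sigma_i}{s-\ell_i}=\frac{\gamma_i}P=\frac{\sigma_i}{t_jt_k}.
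$$
By (\ref{elem2}),
\begin{equation}\label{ba}
b_i-a_i=\sigma_i^3t_i^2\kappa>0 .
\end{equation}
The distance from $x_i$ to the incenter is $r/\gamma_i=s/b_i$. Therefore
\begin{equation}\label{sph}
\Delta \text{ is spherical}\iff R_i=(a_i-b_i)\xi^2\quad\text{for } i=1,2,3 .
\end{equation}

These objects extend to all triples in $S\times S\times S$ close to $\Delta$. Namely, continue $n_i$ as a unit normal of $S$, and define $\gamma_i,\sigma_i,e_i$ by the above decomposition of the side $\overrightarrow{x_ix_j}$. Let $y$ be the component of $U$ orthogonal to $e_i$, use the first expression for $b_i$, and keep $t_i=\tan(\alpha_i/2)$. Since $S$ is $C^3$, all these quantities, including $R_i$, are $C^1$ functions of the triple.

\subsection{Second variation of the perimeter}
Billiard triangles are exactly the non-collinear critical points of the perimeter on $S\times S\times S$. Let $N_\Delta$ be the kernel of its Hessian at $\Delta$. For a tangent vector $V=(U_1,U_2,U_3)$ put
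$$
z_i=\ell_i(\eta_i,y_i)\in\R\oplus E,\qquad Z=z_1+z_2+z_3 .
$$
We equip the $m$-dimensional space $\R\oplus E$ with the Lorentzian product
$$
[(\eta,y),(\eta',y')]=\eta\eta'-\langle y,y'\rangle .
$$

\begin{lemma}\label{hess}
There are operators $K_i$ on $\R\oplus E$, self-adjoint for $[\,\cdot,\cdot\,]$, such that the form $[K_i\,\cdot,\cdot\,]$ is a positive multiple of $R_i$ and
\begin{equation}\label{kernel}
N_\Delta=\{V:\ K_1z_1=K_2z_2=K_3z_3=-Z\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be the unit vector of the side $\overrightarrow{x_ix_j}$, and let $u^\perp$ be its inner unit normal in the plane of $\Delta$. Then
$$
u=\gamma_ie_i+\sigma_in_i=\gamma_je_j-\sigma_jn_j,\qquad
u^\perp=-\sigma_ie_i+\gamma_in_i=\sigma_je_j+\gamma_jn_j ,
$$
so that
\begin{equation}\label{side}
U_j-U_i=(t_j\eta_j-t_i\eta_i)\,u+(\eta_i+\eta_j)\,u^\perp+(y_j-y_i).
\end{equation}
Hence the Hessian of the perimeter is
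$$
Q(V)=\sum_k\frac{(\eta_i+\eta_j)^2+|y_i-y_j|^2}{\ell_k}-2\sum_i\sigma_i\II_i(U_i).
$$
Put $\Pi=\ell_1\ell_2\ell_3$. The terms of $\Pi Q$ which involve two different vertices add up to $2\sum_k[z_i,z_j]$. Consequently
$$
\Pi Q(V)-[Z,Z]=\sum_i\Big(2\ell_i\big((s-\ell_i)\eta_i^2+s|y_i|^2\big)-2\Pi\sigma_i\II_i(U_i)\Big).
$$
By the formula for $\sigma_i^2$ in (\ref{elem}), the $i$-th summand equals $2\Pi\sigma_iR_i(U_i)/s$. Writing it as $[K_iz_i,z_i]$, we obtain (\ref{kernel}).
\end{proof}

\begin{lemma}\label{rank}
Suppose that $R_1,R_2,R_3$ are all non-zero and $\dim N_\Delta\ge2m-1$. Then:

1. We have $\dim N_\Delta=2m-1$, and $R_i=C_iw^2$, where $C_i\ne0$ and $w\ne 0$ is a linear form on $\R\oplus E$ which does not depend on $i$.

2. The vectors of $N_\Delta$ with $U_1=0$ are those with $z_1=0$ and $z_2=-z_3\in\ker w$.

3. The projection $V\mapsto U_1$ maps $N_\Delta$ onto $T_{x_1}S$.
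\end{lemma}

\begin{proof}
A vector of $N_\Delta$ is determined by $(z_i,z_j)$, because $Z=-K_iz_i$. This pair satisfies $K_iz_i=K_jz_j$, and so
$$
\dim N_\Delta\le 2m-\dim(\operatorname{im}K_i+\operatorname{im}K_j).
$$
It follows that $\dim N_\Delta=2m-1$ and that the three operators have the same one-dimensional image. Being self-adjoint, they have the same kernel. This proves statement 1. Statement 2 is read off from (\ref{kernel}). It shows that the projection has a kernel of dimension $m-1$, which gives statement 3.
\end{proof}

\subsection{Tangent spaces of sets of triangles}
Nothing is known in advance about the regularity of $\PP$, so we use the following tangent spaces. For $\Delta\in X\subset\PP$, let $T_\Delta X$ be the intersection of the kernels of $d\varphi(\Delta)$, taken over all $C^1$ functions $\varphi$ which are defined near $\Delta$ in $S\times S\times S$ and vanish on $X$ near $\Delta$. By definition, an identity between $C^1$ functions which holds on $X$ near $\Delta$ may be differentiated along any vector of $T_\Delta X$. Applying this to the partial derivatives of the perimeter, we get
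$$
T_\Delta X\subset T_\Delta\PP\subset N_\Delta .
$$
By the implicit function theorem, near $\Delta$ the set $X$ lies in a $C^1$ submanifold whose tangent space at $\Delta$ is $T_\Delta X$. Finally, a locally thin set is thin, since the topology has a countable base.

\section{\bf Some lemmas}

In this section we move a triangle while keeping its first vertex fixed. We drop the index $1$ from $\sigma,\gamma,t,e,n,a,b,D,R$ and put
$$
q=1+t^2 .
$$
Let $V\in T_\Delta\PP$ be a vector with $U_1=0$, and denote by $\delta$ the derivative along $V$. By (\ref{kernel}) we have $Z=0$. Thus $V$ is described by a pair $(\nu,Y)\in\R\oplus E$:
\begin{equation}\label{fibre}
z_1=0,\qquad z_2=-z_3=\ell_2\ell_3(-\nu,Y).
\end{equation}
Since $\delta x_1=0$, the derivatives of forms on $T_{x_1}S$ are again forms on this space.

\begin{lemma}\label{var}
For such a vector $V$ we have
\begin{equation}\label{v1}
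\delta\sigma=-\gamma\nu,\qquad\delta\gamma=\sigma\nu,\qquad\delta e=Y/\gamma,
\end{equation}
\begin{equation}\label{v2}
\delta t=q\nu,\qquad \delta A=(3q-tA-A^2)\nu,\qquad\delta\log P=(1/t-A)\nu,
\end{equation}
\begin{equation}\label{v3}
\delta R=\gamma\big(-3\nu\eta^2+\kappa\nu|y|^2-2\kappa\eta\langle y,Y\rangle\big).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{fibre}), $(\eta_2,y_2)=\ell_3(-\nu,Y)$ and $(\eta_3,y_3)=\ell_2(\nu,-Y)$. By (\ref{side}), the unit vector $u=\gamma e+\sigma n$ of the side $\overrightarrow{x_1x_2}$ satisfies $\delta u=-\nu u^\perp+Y$. Since $\delta n=0$, this gives (\ref{v1}).

Formula (\ref{side}) also gives $\delta\ell_2=-\nu t_3\ell_2$ and $\delta\ell_3=-\nu t_2\ell_3$, while $\delta s=0$. Using $s-\ell_i=r/t_i$ and $\ell_i=r/t_j+r/t_k$, we find
$$
\delta\log(s-\ell_1)=-\nu(A+t),\qquad
\delta\log(s-\ell_j)=\nu\Big(t_j+\frac{t_2t_3}t\Big)\quad(j=2,3).
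$$
By (\ref{elem}), $\delta\log r$ is half the sum of these three expressions. As $t_2t_3=q-tA$, we obtain
$$
\delta\log P=\delta\log r=\nu\Big(\frac{t_2t_3}t-t\Big)=\nu\Big(\frac1t-A\Big).
$$
Then $\delta t=q\nu$, and $\delta t_j=-\nu t_j(t+t_j)$ for $j=2,3$. Adding these and using $t_2^2+t_3^2=A^2+t^2-2q$, we get the formula for $\delta A$.

Finally, $\delta(s\II_1)=0$, because $\delta s=0$ and $\delta x_1=0$. Differentiating $D(U)=a\xi^2+b(|U|^2-\xi^2)$, where $\xi=\langle U,e\rangle$, we therefore have
\begin{equation}\label{dD}
\delta R=\delta a\,\xi^2+\delta b\,|y|^2+\frac{2(a-b)}\gamma\,\xi\langle y,Y\rangle .
\end{equation}
Here $\delta a=-3\gamma\sigma^2\nu$ and $\delta b=Ab\nu=\kappa\gamma\nu$, while $(a-b)/\gamma=-\sigma\gamma\kappa$ by (\ref{ba}). This is (\ref{v3}).
\end{proof}

\begin{lemma}\label{deg}
Each of the sets $\PP_i=\{\Delta\in\PP: R_i=0\}$ is thin.
\end{lemma}

\begin{proof}
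By cyclic symmetry it suffices to treat $\PP_1$. Let $V\in T_\Delta\PP_1$ have $U_1=0$. Then $\delta R=0$, and (\ref{v3}) gives $\nu=0$ and $Y=0$, that is, $V=0$. So $T_\Delta\PP_1$ injects into $T_{x_1}S$, and its dimension is at most $m\le2m-2$.
\end{proof}

Let $X$ be the set of those $\Delta\in\PP\setminus(\PP_1\cup\PP_2\cup\PP_3)$ which have no thin neighborhood in $\PP$. It is invariant under cyclic relabeling of the vertices, and by Lemma \ref{deg},
\begin{equation}\label{thin}
\PP\setminus X\ \text{ is thin.}
\end{equation}
For $\Delta\in X$ we have $\dim T_\Delta X\ge2m-1$. Otherwise $X$ would be thin near $\Delta$, and by (\ref{thin}) so would $\PP$. Hence Lemma \ref{rank} applies at every $\Delta\in X$, and
$$
T_\Delta X=N_\Delta .
$$
Write $w=w_0\eta+\langle v,y\rangle$ with $v\in E$. By statement 2 of Lemma \ref{rank}, the vector (\ref{fibre}) belongs to $T_\Delta X$ exactly when
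\begin{equation}\label{adm}
w_0\nu=\langle v,Y\rangle .
\end{equation}

\begin{lemma}\label{tan}
Let $\Delta\in X$. If $(\nu,Y)$ satisfies (\ref{adm}), then the form $\delta R$ vanishes on $\ker w$. Moreover, $w_0\ne0$.
\end{lemma}

\begin{proof}
Choose a local frame of $TS$ in which the matrix $(R^{\mu\lambda})$ of $R$ at $\Delta$ is $\operatorname{diag}(c,0,\dots,0)$, $c\neq0$. The minors $R^{11}R^{\mu\lambda}-R^{1\mu}R^{1\lambda}$ vanish on $X$. Differentiating them we get $\delta R^{\mu\lambda}=0$ for $\mu,\lambda\ge2$, which is the first claim.

If $w_0=0$, then $(\nu,Y)=(1,0)$ satisfies (\ref{adm}), and $(\eta,y)=(1,0)$ lies in $\ker w$. But by (\ref{v3}) the value of $\delta R$ on this vector is $-3\gamma\ne0$.
\end{proof}

From now on we normalize $w_0=1$, so that
$$
R=Cw^2,\qquad w=\eta+\langle v,y\rangle,\qquad C\ne0 .
$$
The vector $v$ is the same for the three vertices.

\begin{lemma}\label{key}
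At every triangle of $X$ we have $v=0$.
\end{lemma}

\begin{proof}
Assume that $v\ne0$ at some $\Delta\in X$. There are two cases.
\vskip3mm

\underline{Case 1}. Let $d>3$, so that $\dim E\ge2$. Choose a non-zero $Y\in E$ orthogonal to $v$, and take $\nu=0$. Then (\ref{adm}) holds. The vector $(\eta,y)=(|v|^2,Y-v)$ lies in $\ker w$, and by (\ref{v3}) the value of $\delta R$ on it is $-2\gamma\kappa|v|^2|Y|^2\ne0$. This contradicts Lemma \ref{tan}.
\vskip3mm

\underline{Case 2}. Let $d=3$. Relabel the vertices cyclically so that $\alpha_1$ is a smallest angle of $\Delta$. For triples near $\Delta$, complete $e$ continuously to an orthonormal basis $e,f$ of $T_{x_1}S$, and regard $y=\langle U,f\rangle$ and $v$ as numbers. The formulas
$$
C=\frac{R(e,e)}{\sigma^2},\qquad v=\frac{\sigma R(e,f)}{R(e,e)}
$$
extend $C$ and $v$ to $C^1$ functions near $\Delta$. Let $X'$ be a neighborhood of $\Delta$ in $X$ on which $v\ne0$. At each point of $X'$ we take the tangent vector with $(\nu,Y)=(v,f)$, which satisfies (\ref{adm}). Every identity obtained below holds at all points of $X'$, and therefore may be differentiated again.

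\emph{First differentiation.} By Lemma \ref{tan}, the form (\ref{v3}) vanishes at $(\eta,y)=(-v,1)$. This reads $-3v^3+3\kappa v=0$. Hence on $X'$
\begin{equation}\label{first}
v^2=\kappa,
\end{equation}
and (\ref{v3}) factorizes:
\begin{equation}\label{fact}
\delta R=\gamma v\,(\eta+vy)(vy-3\eta).
\end{equation}

\emph{Second differentiation.} For a function $\varphi$ write $\varphi'=\delta\varphi/v$. Then (\ref{first}) gives $\delta v=\kappa'/2$. By (\ref{v1}) we have $\delta e=f/\gamma$ and $\delta f=-e/\gamma$. Since $\sigma\gamma=t/q$, the linear forms $\eta$ and $y$ vary as follows:
$$
\delta\eta=-tv\,\eta+\frac yt,\qquad\delta y=-\frac qt\,\eta .
$$
Therefore
$$
\delta w=-v\Big(t+\frac qt\Big)\eta+\Big(\frac1t+\frac{\kappa'}2\Big)y .
$$
Differentiating $R=Cw^2$, using (\ref{fact}) and dividing by $w$, we get
$$
\delta C\,w+2C\,\delta w=\gamma v(vy-3\eta).
$$
The coefficients of $\eta$ and of $y$ give two equations:
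\begin{equation}\label{two}
C'=2C\Big(t+\frac qt\Big)-3\gamma,\qquad
C'=\gamma-C\Big(\frac2{t\kappa}+\frac{\kappa'}\kappa\Big).
\end{equation}
By (\ref{elem2}) and (\ref{v2}),
$$
\frac2{t\kappa}=\frac{2t_2t_3}A=\frac{2q}A-2t,\qquad
\frac{\kappa'}\kappa=\frac{A'}A-\frac{P'}P=\frac{3q}A-\frac qt .
$$
Eliminating $C'$ from (\ref{two}), we find that on $X'$
\begin{equation}\label{second}
C=\frac{4\gamma}{qG},\qquad\text{where}\quad G=\frac1t+\frac5A .
\end{equation}

\emph{Third differentiation.} We have $\gamma'/\gamma=1/t$ and $q'/q=2t$. So (\ref{second}) and the first equation in (\ref{two}) give
$$
\frac1t-2t-\frac{G'}G=\frac{C'}C=2t+\frac{2q}t-\frac34qG .
$$
Since $1/t=q/t-t$, this is equivalent to
$$
\frac34qG^2=G'+5tG+\frac qtG .
$$
By (\ref{v2}), $G'=-q/t^2-15q/A^2+5t/A+5$. Hence
$$
\frac34qG^2=10+\frac{30t}A+\frac{5q}{tA}-\frac{15q}{A^2}.
$$
Multiply by $4A^2$ and put $h=A/t$. We arrive at a relation between the angles alone:
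\begin{equation}\label{third}
\frac q{t^2}\,(3h^2+10h+135)=40h(h+3).
\end{equation}

This relation fails at $\Delta$. Indeed, by the choice of the first vertex, $t_2/t\ge1$ and $t_3/t\ge1$. Thus $h\ge3$, and by (\ref{elem2})
$$
\frac q{t^2}=\Big(1+\frac{t_2}t\Big)\Big(1+\frac{t_3}t\Big)\ge2\,\frac{t_2+t_3}t=2(h-1).
$$
So the left side of (\ref{third}) exceeds the right side by at least
$$
2(h-1)(3h^2+10h+135)-40h(h+3)=(h-3)(6h^2-8h+106)+48>0 .
$$
This contradiction proves the lemma.
\end{proof}

\section{\bf Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{local}]
In view of (\ref{thin}), it is enough to show that every $\Delta\in X$ is spherical. By Lemma \ref{key}, the identity
$$
R=\lambda\xi^2,\qquad\lambda=R(e,e),
$$
holds on $X$. Take $\nu=0$ and any non-zero $Y\in E$. Then (\ref{adm}) holds, and differentiation gives
$$
\delta R=\delta\lambda\,\xi^2+\frac{2\lambda}\gamma\,\xi\langle y,Y\rangle .
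$$
Comparing with (\ref{dD}), we conclude that $\lambda=a-b$. By cyclic symmetry the same is true at the other two vertices, so $\Delta$ is spherical by (\ref{sph}).
\end{proof}

We shall use one more observation.

\begin{lemma}\label{sub}
Let $\Delta\in\PP$ be spherical and have no thin neighborhood in $\PP$. Then near $\Delta$ the set $\PP$ lies in a $C^1$ submanifold $M$ of dimension $2d-3$ on which the map $x_1:M\to S$ is a submersion.
\end{lemma}

\begin{proof}
By (\ref{sph}) and (\ref{ba}), all the forms $R_i$ are non-zero. Also $\dim T_\Delta\PP\ge2m-1$. By Lemma \ref{rank}, $T_\Delta\PP=N_\Delta$, this space has dimension $2m-1=2d-3$, and it projects onto $T_{x_1}S$. Take for $M$ a small piece of a submanifold which contains $\PP$ near $\Delta$ and is tangent to $T_\Delta\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Lambda\subset\PP$ be the given manifold. Hausdorff dimension is not smaller than topological dimension \cite[Ch.~VII]{HW}, so no non-empty open subset of $\Lambda$ is thin. By Theorem \ref{local}, spherical triangles are dense in $\Lambda$. Condition (\ref{sph}) is closed, hence all triangles of $\Lambda$ are spherical.

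Apply Lemma \ref{sub} at a point $\Delta\in\Lambda$. By invariance of domain, $\Lambda$ contains a neighborhood of $\Delta$ in $M$. Since $x_1$ is a submersion on $M$, the set $x_1(\Lambda)$ is open in $S$. It is also compact and non-empty, and $S$ is connected, so $x_1(\Lambda)=S$. Thus $S$ is compact and all its points are umbilic. Such a hypersurface is a round sphere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
In a ball, the inward unit vectors making the angle $\pi/3$ with the boundary are $3$-periodic. They form a closed manifold of dimension $2d-3$, homeomorphic to the unit tangent bundle of $\mathbf S^{d-1}$. The conjugacy carries it to a homeomorphic set of $3$-periodic points of the billiard in $S$. A line through the interior of a convex body meets the boundary only twice, so the three reflection points of each of these orbits are not collinear. Assigning this triple to a $3$-periodic point is a continuous injection into $\PP$. Now Theorem \ref{main} applies.
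\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $S$ lies in a hyperplane, then $\PP$ is empty and there is nothing to prove. Otherwise the non-umbilic points form a non-empty open subset $S_0\subset S$.

1. Consider the $C^1$ map $\Delta\mapsto(x_1,\R e_1)$ to the manifold of tangent lines of $S$, which has dimension $2d-3$. The triangles with $x_1\in S_0$ form a thin set by Theorem \ref{local}, so their image has measure zero. Since $\R e_1$ is the only tangent line at $x_1$ lying in the plane of $\Delta$, almost every tangent line at a point of $S_0$ has the required property.

2. The umbilic points form a proper analytic subset of $S$, and so they are covered by countably many submanifolds of dimension at most $d-2$. By Lemma \ref{sub}, the set of spherical triangles is then locally thin. Together with Theorem \ref{local}, this shows that $\PP$ is thin.
\end{proof}

\end{document}
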